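\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cobto}{\leadsto}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Unfilled and localized shadows of Lagrangian cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

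\begin{abstract}
Biran, Cornea and Shelukhin bounded the shadow of a weakly exact Lagrangian
cobordism from below by half the relative Gromov width of an end. We prove
the same bound for the area of the planar projection, with its holes left
unfilled, and we localize it over a ball. The bound holds for all
semipositive cobordisms. These include the monotone ones, for which the
minimal disk area drops out of the estimate, and all orientable cobordisms
between curves on a surface. We also strengthen the accompanying
intersection inequalities. Examples show that the constant and the excluded
range of Maslov indices are optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n\ge2$,
closed or convex at infinity. A Lagrangian cobordism
$V:L\cobto(L_1,\dots,L_k)$ in $\C\times M$ splits $L$ into the pieces $L_i$.
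Cornea and Shelukhin \cite{CS} measure it by its shadow $\Sh(V)$: project
$V$ to the plane, fill in the holes, and take the area. Put
$S=L_1\cup\dots\cup L_k$. Biran, Cornea and Shelukhin \cite[\S4]{BCS} proved
that
\begin{align}
\Sh(V)&\ge\tfrac12\delta(L;S)&&\text{if $V$ is weakly exact,}\label{eq:we}\\
\Sh(V)&\ge\min\{\tfrac12\delta(L;S),A_L\}&&\text{if $V$ is connected and
monotone.}\label{eq:mon}
\end{align}
Here $\delta(L;S)$ is the Gromov width of $L$ in $M\setminus S$, and $A_L$ is
the least positive area of a class in $\pi_2(M,L)$. Some assumption on $V$ is
necessary \cite{CS}. We consider two questions.

\begin{itemize}
\item[I.] How much of the shadow is needed for these bounds, and for the
intersection inequalities that come with them (see Theorems \ref{t:A},
\ref{t:B} and \ref{t:main})?
\item[II.] Which disks with boundary on $V$ can make \eqref{eq:we} fail (see
Theorems \ref{t:A} and \ref{t:C})?
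\end{itemize}

\subsection{The area of a cobordism}

Write $\tM=\C\times M$ and $\Omega=\omega_0\oplus\omega$, where
$\omega_0=dx\wedge dy$, and let $\pi:\tM\to\C$ be the projection. A
\emph{cobordism} \cite{BC} is an embedded Lagrangian $V\subset\tM$ consisting
of a compact part and finitely many ends. Each end is the product of a
horizontal ray with a closed Lagrangian in $M$, and the rays are disjoint. In
the notation $V:L\cobto(L_1,\dots,L_k)$ the end $L$ is positive (it points to
the right) and the $L_i$ are negative. We allow $V$ to be disconnected. Put
\[
\Ar(V)=\Area(\pi(V))\le\Sh(V).
\]
The difference can be arbitrarily large. For instance, if two adjacent ends
are disjoint in $M$, their rays can be made to cross twice around a large
hole.

Let $B(r)\subset\C^n$ be the closed ball and $B_\R(r)$ its real part. The
width $\delta(L;S)$ of \cite{BaC} is the supremum of $\pi r^2$ over symplectic
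embeddings $e:B(r)\to M\setminus S$ with $e^{-1}(L)=B_\R(r)$; it is $0$ if
there are none.

Denote by $\mu$ the Maslov index. Let $\hbar(V)\in[0,\infty]$ be the infimum
of the positive areas of the classes
\begin{gather*}
A\in\pi_2(\tM,V)\ \text{ with }\ 2-n\le\mu(A)\le1,\\
A\in\pi_2(M)\ \text{ with }\ 2-n\le c_1(A)\le0 .
\end{gather*}
We call $V$ \emph{semipositive} if $\hbar(V)=\infty$, that is, if no such
class has positive area. This holds if each component of $V$ is weakly exact
or monotone; as in \cite{BCS}, monotonicity includes that the minimal Maslov
number is at least $2$. It also holds for \emph{every} orientable $V$ when $M$
is a surface, since Maslov indices are then even.

\begin{mainthm}\label{t:A}
If $V:L\cobto(L_1,\dots,L_k)$ is semipositive, then
\[
\Ar(V)\ge\tfrac12\delta(L;S).
\]
For arbitrary $V$ one has $\Sh(V)\ge\min\{\frac12\delta(L;S),\hbar(V)\}$.
\end{mainthm}

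Thus the holes need not be filled in \eqref{eq:we} or \eqref{eq:mon}, and the
term $A_L$ can be deleted. The precise version, Theorem \ref{t:main}, says
more in two respects. Only the shadow of the part of $V$ lying over the ball
$e(B(r))$ is needed. Moreover, any odd number of ends may pass through the
ball along its real part, so the bound can be non-trivial when $L\subset S$.

For the intersection inequalities, let $N\subset M$ be a closed Lagrangian,
and assume that $N,L,L_1,\dots,L_k$ are pairwise transverse with no triple
points. Following \cite{BCS}, let $\delta'$ be the supremum of $\pi r^2$ over
families of disjoint symplectic balls $e_x:B(r)\to M$, one centred at each
$x\in N\cap S$, with $e_x^{-1}(N\cup S)=B_\R(r)\cup iB_\R(r)$. Define
$\delta''$ in the same way, using balls in $M\setminus N$ centred at the
double points of $S$, with $e_x^{-1}(S)=B_\R(r)\cup iB_\R(r)$. Let $\Lambda$
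be the Novikov field over $\Z_2$, in the variable $T$, and $\Lambda_0$ its
valuation ring.

\begin{mainthm}\label{t:B}
Let each of $V:L\cobto(L_1,\dots,L_k)$ and $N$ be weakly exact or monotone.
\begin{itemize}
\item[(a)] If $\Ar(V)<\frac12\delta'$, then
$\#(N\cap L)\ge\sum_i\#(N\cap L_i)$.
\item[(b)] If $\Ar(V)<\frac14\delta''$ and the Floer homologies $HF(N,L_i)$
are defined, then
\[
\#(N\cap L)\ge\sum_i\bigl(\dim_\Lambda HF(N,L_i)+2b_i\bigr),
\]
where $b_i$ is the number of summands $\Lambda_0/T^\lambda\Lambda_0$ of
$HF(N,L_i;\Lambda_0)$ with $\lambda>\Ar(V)$.
\end{itemize}
\end{mainthm}

In \cite{BCS} this is proved with $\Sh$ in place of $\Ar$ and without the
terms $2b_i$.

\subsection{Optimality}

It is natural to hope for a single stronger statement, in which the holes are
left unfilled \emph{after} localizing and fewer disks are excluded. Both
hopes fail, in every dimension.

\begin{mainthm}\label{t:C}
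Let $n\ge1$ and $\varepsilon>0$.
\begin{itemize}
\item[(a)] There is an exact cobordism $V:L\cobto L'$ in $\C\times T^*T^n$
with $\Sh(V)<(\frac12+\varepsilon)\delta(L;L')$.
\item[(b)] There are such a pair $L,L'$, a ball $B$ of radius $1$ as in the
definition of $\delta(L;L')$, and an exact cobordism $V:L\cobto L'$ with
$\Area(\pi(V\cap(\C\times B)))<\varepsilon$.
\item[(c)] For every integer $\mu_0\in[2-n,1]$ there are a Liouville manifold
$M^{2n}$ and a connected cobordism $V$ with $\Sh(V)<\varepsilon\,\delta(L;S)$,
such that the image of $(\Omega,\mu):\pi_2(\tM,V)\to\R\times\Z$ is generated
by a single pair $(\alpha,\mu_0)$ with $\alpha>0$. If $\mu_0=0$, then $V$ is
orientable.
\end{itemize}
\end{mainthm}

By Theorem \ref{t:A}, no example as in (c) with $\varepsilon\le\frac12$
exists for any other integer $\mu_0$. This answers question II in terms of
the Maslov index. In particular, \eqref{eq:we} fails when area and index are
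positively proportional with minimal Maslov number $1$, and orientability
alone suffices exactly when $\dim M=2$. We do not know whether the condition
on spheres is needed. We also do not treat cobordisms that are unobstructed
only in the sense of \cite{FOOO}.

\subsection{Shadow metrics}

Fix a family $\mathcal F$ of closed Lagrangians. Let $d^{\mathcal F}(L,L')$ be
the infimum of $\Ar(V)$ over semipositive cobordisms
$V:L\cobto(F_1,\dots,L',\dots,F_k)$ with $F_i\in\mathcal F$. By Theorem
\ref{t:A}, $d^{\mathcal F}(L,L')=0$ forces
$L\subset L'\cup\overline{\bigcup_{F\in\mathcal F}F}$. This implication is the
input for the non-degeneracy results of \cite[\S5.1]{BCS}. So the shadow
metrics defined there still separate Lagrangians when $\Sh$ is replaced by
$\Ar$ and all semipositive cobordisms are allowed.

\subsection{Outline of the proof of Theorem \ref{t:A}}

A product almost complex structure on $\C\times M$ is compatible with
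$\sigma\oplus\omega$ for every area form $\sigma$. We may therefore shrink the
holes of $\pi(V)$. This changes the areas of disks, but it creates no new
holomorphic disks. We then squeeze $V$ into a thin horizontal strip. Over the
long end $L$ there is now a ball $\cB\subset\tM$ of the same radius as the
given ball in $M$, and a horizontal translation moves the cobordism off $\cB$
with energy close to $\Ar(V)$. Counting disks with translated boundary
conditions, we find a holomorphic curve of at most this area passing near
the centre of $\cB$. An inequality of Lelong type finishes the proof.

\begin{rem}
The proof in \cite{BCS} uses filtered Fukaya categories; see \cite{BCZ,AIL}
for later categorical and sheaf-theoretic versions. The published form of
\cite{BCS} also covers quasi-exact cobordisms, which bound no holomorphic
disks for a suitable almost complex structure. We do not treat that class as
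such, but we use the same principle that only holomorphic disks matter.

Reducing the problem to a disjunction in $\tM$ is an idea of Khanevsky,
recorded in \cite[\S4.1]{BCS}, where it gives a weaker constant. Our moduli
spaces are of the kind introduced in \cite{Gr} and used in \cite{Che,Oh}. For
the Hofer distance, the bound by half the width is due to Barraud and Cornea
\cite{BaC}. Charette proved it for monotone Lagrangians \cite{Ch1} and for
orientable Lagrangian surfaces \cite{Ch2}, and Lemma \ref{l:J} uses his index
argument. Dimitroglou Rizell \cite{DR} showed that it fails in general.
Localized estimates for the Hofer distance appear in \cite{Us}. A shadow
estimate below the bubbling threshold, for restricted configurations of ends,
is in \cite[\S3]{CS}.
\end{rem}

\subsection{Structure of the paper}

Section \ref{s:prep} contains three preparatory lemmas. Theorems \ref{t:A} and
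\ref{t:B} are proved in \S\ref{s:proof}, and Theorem \ref{t:C} in
\S\ref{s:ex}.

\section{Squeezed cobordisms and holomorphic curves}\label{s:prep}

If $M$ is not closed, fix a relatively compact open sublevel set $U$ of a
plurisubharmonic exhaustion. We take it large enough to contain the
projection of $V$ and all the balls and Lagrangians in use. Almost complex
structures on $M$ are compatible with $\omega$ and equal to the given convex
one off $U$. If $M$ is closed, put $U=M$.

Our curves in $\tM$ stay in a compact set for the following standard reasons
\cite{BC}. The maximum principle confines the $M$-component. The
$\C$-component is holomorphic over the complement of a compact rectangle, and
its boundary values there lie on finitely many disjoint rays. It has degree
zero over the unbounded regions between these rays. By the open mapping
theorem it is constant or stays in the rectangle.

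\subsection{Squeezing into a strip}

For a closed set $Q\subset M$ put $X_Q=\pi(V\cap(\C\times Q))$. Let
$\widehat X_Q$ be the union of $X_Q$ with the bounded components of its
complement, and set
\[
\Sh_Q(V)=\Area(\widehat X_Q),\qquad
\Ar_Q(V)=\Area\bigl(\widehat X_Q\cap\pi(V)\bigr).
\]
Both increase with $Q$, and $\Sh_M=\Sh$, $\Ar_M=\Ar$.

\begin{lem}\label{l:strip}
Let $a>\Ar_Q(V)$ and $R>0$. For every small enough $\eta>0$ there are a number
$\ell>0$ with $2\eta\ell<a$ and an orientation preserving diffeomorphism
$\psi$ of $\C$, area preserving off a compact set, such that
$W=(\psi\times\id)(V)$ is a Lagrangian cobordism with these properties.
\begin{itemize}
\item[(i)] $\pi(W)\subset\{|y|<\eta\}$.
\item[(ii)] Over $\{|x|\le R\}$, the set $W\cap(\C\times Q)$ is the union of
the sheets $\{y=y_i\}\times(L_i\cap Q)$, where the $L_i$ are the negative ends
and the $y_i$ are distinct. The same holds over $\{|x-\ell|\le R\}$ with the
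positive ends.
\item[(iii)] If $Q=M$, then $\pi(W)\cap\{x\le0\}$ is a finite union of
disjoint graphs over $(-\infty,0]$.
\end{itemize}
If $a>\Sh_Q(V)$, then $\psi$ can be taken area preserving.
\end{lem}

\begin{proof}
Write $Y=\pi(V)$ and $\widehat X=\widehat X_Q$. Choose $x_0<x_1$ and $C$ such
that $V$ coincides with its negative ends over $\{x<x_0+1\}$, with its
positive ends over $\{x>x_1-1\}$, and $Y\subset\{|y|\le C-1\}$. Put
$P_0=[x_0,x_1]\times[-C,C]$.

The set $\widehat X\setminus Y$ is open and bounded. Lowering the density of
$\omega_0$ on most of it gives an area form $\sigma$ with
$\int_{\widehat X}\sigma<a$, equal to $\omega_0$ off a compact subset of
$\widehat X\setminus Y$. If $a>\Sh_Q(V)$, take $\sigma=\omega_0$ instead.

Let $O=\{|y|<C\}\setminus\widehat X$. Every point of $O$ can be joined to
infinity in $\C\setminus\widehat X$, and $O$ contains the bands
$\{C-1<|y|<C\}$. So every component of $O$ is unbounded. Lower the density of
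$\sigma$ on most of $O\cap P_0$, and put the lost area back into the same
components of $O$, far from $P_0$. This gives an area form
$\sigma'=s\,dx\wedge dy$ with $\int_{P_0}\sigma'<a$, such that $\sigma'-\sigma$
has compact support in $O$ and integral zero over each component. Near the
lines $x=x_0$ and $x=x_1$ the set $\widehat X$ consists of horizontal
segments, so we can take $s$ independent of $x$ there. By Moser's argument
there is a diffeomorphism $g$, compactly supported in $O$, with
$g^*\sigma'=\sigma$.

Define a diffeomorphism $h(x,y)=(\xi(x),\upsilon(x,y))$ by
\[
\xi(x)=\frac1{2\eta}\int_{x_0}^x\int_{-C}^Cs(t,y)\,dy\,dt,\qquad
\upsilon(x,y)=-\eta+\frac1{\xi'(x)}\int_{-C}^ys(x,t)\,dt .
\]
Then $h^*\omega_0=\sigma'$, and $h$ maps $\{|y|<C\}$ onto $\{|y|<\eta\}$. Put
$\psi=h\circ g$ and $\ell=\xi(x_1)$, so that $2\eta\ell=\int_{P_0}\sigma'<a$.
Since $\psi^*\omega_0=\sigma$ equals $\omega_0$ near $Y$, the submanifold $W$
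is Lagrangian. The map $g$ fixes $\widehat X$ pointwise. The map $h$ preserves
vertical lines, and it preserves horizontal lines for $|x|$ large and for $x$
near $x_0$ or $x_1$. The last two intervals are stretched by a factor
proportional to $1/\eta$. Hence $W$ has horizontal ends and satisfies
(i)--(iii) when $\eta$ is small.
\end{proof}

We write $W_t=W-t$ for the translate of $W$ by $-t\in\R\subset\C$.

\subsection{Maslov indices of bubbles}

There is no reason for $W$ to be weakly exact or monotone when $V$ is. However,
$\psi\times\id$ identifies $(\tM,\Omega,V)$ with $(\tM,\Omega',W)$, where
$\Omega'=\psi_*\omega_0\oplus\omega$. A product structure $J_0=i\oplus J_M$ is
compatible with both $\Omega$ and $\Omega'$, so both forms tame every $J$ close
to $J_0$. In particular they define the same Maslov index on $W$.
Consequently:
\begin{equation}\label{eq:tame}
\parbox{0.85\textwidth}{for $J$ close to $J_0$, a non-constant $J$-holomorphic
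disk on $W$ has the Maslov index of a class of positive area in
$\pi_2(\tM,V)$.}
\end{equation}
For spheres we put $\mu=2c_1$. Let $P\subset\C$ be a compact rectangle off
whose interior $W$ coincides with its horizontal ends.

\begin{lem}\label{l:J}
Assume that $V$ is semipositive, or that $\psi$ is area preserving and
$a<\hbar(V)$. Then $J_0$ is a $C^\infty$-limit of $\Omega$-compatible
structures $J$, each a product $i\oplus J_M'$ off $\Int P\times U$, such that
every non-constant $J$-holomorphic sphere, or disk with boundary on $W$, of
area at most $a$ has $\mu\ge2$.
\end{lem}

\begin{proof}
Choose $J_M'$ near $J_M$ such that all simple spheres in $M$, and all simple
disks on the ends, are regular. Then perturb $i\oplus J_M'$ in $\Int P\times U$
so that all simple spheres and disks meeting this set are regular
\cite[Ch.~3]{MS}. A simple curve missing this set lies in a fibre of $\pi$,
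because its projection is holomorphic with boundary values, if any, in one
ray. It is therefore regular as a curve in $M$. In either case the dimension
formula gives $(n+1)-3+\mu\ge0$ for simple disks and $2(n+1)-6+2c_1\ge0$ for
simple spheres. That is, $\mu\ge2-n$ and $c_1\ge2-n$ respectively. By
\eqref{eq:tame} and the definition of $\hbar(V)$, every simple curve of area at
most $a$ has $\mu\ge2$.

Every non-constant sphere covers a simple one. By Lazzarini's theorem
\cite{La}, the class in $H_2(\tM,W)$ of a non-constant $J$-holomorphic disk is
a sum, with positive integer coefficients, of classes of simple
$J$-holomorphic disks. The lemma follows.
\end{proof}

\subsection{A Lelong inequality}\label{sb:lelong}

Let $e:B(r)\to M$ be a symplectic embedding and let $J_M$ be standard on its
image. Identify
\[
\cB=\{(z,e(w)):|z|^2+|w|^2\le r^2\}\subset\tM
\]
with the ball of radius $r$ in $\C^{n+1}$. Our curves will have boundary on
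several planes close to $\R^{n+1}$, so they cannot be reflected. We reflect the
test form instead, as in the theory of free boundary minimal surfaces
\cite{GJ}.

\begin{lem}\label{l:lelong}
Let $0<a<\pi r^2/2$. There are a disk
$\Gamma=\{\zeta\in i\R^{n+1}:|\zeta|\le\rho\}$, with $0<\rho<r$ and
$\pi(r-\rho)^2>2a$, and a compact set $Z\subset\Int\cB\setminus\R^{n+1}$
containing $\partial\Gamma$, such that the following holds. Let $\Sigma$ be a
compact connected Riemann surface with non-empty piecewise smooth boundary,
and let $u:\Sigma\to\tM$ be $J_0$-holomorphic. If $u(\Sigma)$ meets
$\partial\Gamma$ and $u(\partial\Sigma)$ misses $Z$, then
$\int_\Sigma u^*\Omega>a$.
\end{lem}

\begin{proof}
Choose small $\rho,\epsilon>0$ with $\pi(r-2\rho)^2>(2+\epsilon)a$. Choose a
smooth function $\varphi\ge0$ on $[0,\infty)$, supported in $[0,(r-\rho)^2)$,
with $\varphi(0)=(r-2\rho)^2$ and $-1\le\varphi'\le0$. Put
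$f(t)=-\varphi(t)/t$, so that $f'\ge0$. For $p\in\partial\Gamma$ define
\[
t_p=|\zeta-p|^2,\qquad\theta_p=\tfrac12\iota_{\zeta-p}\Omega,\qquad
\alpha_p=f(t_p)\theta_p .
\]
The form $\alpha_p$ has a pole at $p$ and is supported in $\Int\cB$. For a unit
vector $\xi$ we have
$(dt_p\wedge\theta_p)(\xi,i\xi)=|\langle\zeta-p,\xi\rangle_\C|^2\le t_p$. Hence
\[
d\alpha_p(\xi,i\xi)\le f(t_p)+t_pf'(t_p)=-\varphi'(t_p)\le1 .
\]
So $\alpha=\alpha_p+\alpha_{\bar p}$ satisfies $d\alpha\le2\Omega$ on complex
lines.

In this proof write $\zeta=x+iy$ with $x,y\in\R^{n+1}$, and
$\alpha=\sum(a_j\,dx_j+b_j\,dy_j)$. Complex conjugation pulls $\alpha$ back to
$-\alpha$, so the $a_j$ vanish on $\R^{n+1}$. Let $\chi_0$ be a cut-off
function, equal to $1$ near $0$ and supported in $[0,\rho/2]$. The form
\[
\alpha'=\alpha-d\Bigl(\chi_0(|y|)\sum b_jy_j\Bigr)
\]
vanishes at all points of $\R^{n+1}$. Thus $|\alpha'|\le C|y|$ for
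$|y|\le\rho/2$. Since $\int_0ds/s$ diverges, there is a smooth
$\chi_1:[0,\infty)\to[0,1]$, equal to $0$ near $0$ and to $1$ on
$[\rho/2,\infty)$, with $|s\chi_1'(s)|\le\epsilon/C$. Then
$\alpha''=\chi_1(|y|)\alpha'$ satisfies $d\alpha''\le(2+\epsilon)\Omega$ on
complex lines. The construction is $O(n+1)$-equivariant in $p$. So the union
$Z$ of the supports of the forms $\alpha''$, over all $p\in\partial\Gamma$, is a
compact subset of $\Int\cB\setminus\R^{n+1}$.

Suppose $u$ passes through $p\in\partial\Gamma$. It is not constant, so
$u^{-1}\{p,\bar p\}$ is a finite set of interior points. Around such a point of
multiplicity $\nu$, the integral of $u^*\alpha''$ over a small circle tends to
$-\pi\nu\varphi(0)$. The form $u^*\alpha''$ vanishes near $\partial\Sigma$.
Stokes' theorem gives
\[
(2+\epsilon)\int_\Sigma u^*\Omega\ge\pi\varphi(0)>(2+\epsilon)a.\qedhere
\]
\end{proof}

\section{Proof of the main statements}\label{s:proof}

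The following theorem implies Theorem \ref{t:A}: take $m=1$ and the supremum
over $e$. The parity assumption cannot be dropped, as $V=\R\times L$ shows.

\begin{thm}\label{t:main}
Let $V$ be a cobordism with any number of positive and negative ends. Let
$e:B(r)\to M$ be a symplectic embedding with image $B$. Assume that an odd
number $m$ of the ends meet $B$ exactly in $e(B_\R(r))$, and that the others
miss $B$. Then
\[
\Sh_B(V)\ge\min\{\tfrac12\pi r^2,\hbar(V)\}.
\]
If $V$ is semipositive, then $\Ar_B(V)\ge\frac12\pi r^2$.
\end{thm}

\subsection{Proof of Theorem \ref{t:main}}

Suppose one of the inequalities fails, and choose $a$ strictly between its two
sides.

\medskip\noindent\emph{Step 1. Positioning the cobordism.}
Bend the positive ends of $V$ around its compact part, along disjoint arcs, so
that all ends become negative. This changes $\pi(V)$ by a null set and does not
change the bounded components of $\C\setminus X_B$. So it preserves $\Sh_B(V)$
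and $\Ar_B(V)$, and it also preserves $\hbar(V)$.

Take $J_0$, $\cB$, $\Gamma$ and $Z$ as in \S\ref{sb:lelong}. Apply Lemma
\ref{l:strip} with $Q=B$, $R=r$ and $\eta$ smaller than the distance from $Z$
to $\R^{n+1}$. For the first inequality take $\psi$ area preserving. Then Lemma
\ref{l:J} applies in both cases; we use it with $\Int P\supset\pi(\cB)+[0,\ell]$.
By Lemma \ref{l:strip}(ii), $W_0$ meets $\cB$ in $m$ planes parallel to
$\R^{n+1}$. These miss $Z$ and cross $\Gamma$ transversely in $m$ interior
points. As there are no positive ends, $W_\ell$ misses $\cB$.

Let $d_0>0$ be the distance from $Z$ to $W_0\cup W_\ell$ in the metric of $J_0$.
Choose $\kappa\in(0,1/81)$ so small that
\begin{equation}\label{eq:kappa}
\pi a<d_0^2\,\log\frac1{9\sqrt\kappa}.
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth and non-decreasing, equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$. On the closed unit disk $\D$ put
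\[
b_\lambda(z)=\ell\,\chi\bigl(\kappa^{-2}(\re z+\lambda)\bigr),\qquad
\lambda\in[-2,2].
\]
Then $b_{-2}\equiv0$ and $b_2\equiv\ell$. The restriction of $b_\lambda$ to
$\partial\D$ has total variation at most $2\ell$. It equals $0$ or $\ell$
except within distance $2\kappa$ of two points $z_\pm\in\partial\D$, which
depend on $\lambda$.

\medskip\noindent\emph{Step 2. The moduli spaces.}
Take $J$ from Lemma \ref{l:J}. Let $\nu=\nu(\lambda,z,p)$ be a small
inhomogeneous term which vanishes for $\lambda=\pm2$ and for
$p\notin P\times U$. Consider maps $v:(\D,\partial\D)\to(\tM,W)$ with
\begin{equation}\label{eq:CR}
(dv-db_\lambda\otimes\partial_x)^{0,1}_J=\nu(\lambda,z,v),
\end{equation}
and put $u(z)=v(z)-b_\lambda(z)$, translating in the factor $\C$. For
$A\in H_2(\tM,W)$ let $\cM_A$ be the space of solutions $(\lambda,v)$ with
$[v]=A$ and $u(0)\in\Gamma$. By the discussion at the start of
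\S\ref{s:prep}, applied to $u$, all solutions lie in one compact set.

If $A=0$, then $\int v^*\Omega=0$. By Stokes' theorem and Lemma
\ref{l:strip}(i),
\[
\int_\D u^*\Omega=-\int_\D db_\lambda\wedge d(y\circ v)
=\int_{\partial\D}(y\circ v)\,db_\lambda\le2\eta\ell<a.
\]
The energy of $u$ exceeds its area by $O(\|\nu\|_\infty^2)$. So it is less than
$a$ for small $\nu$.

At $\lambda=\pm2$ the solutions are $J$-holomorphic disks. There are none with
$\Omega(A)<0$, and those with $A=0$ are constant. Thus $\cM_0$ has $m$ points
over $\lambda=-2$, all cut out transversely, and no points over $\lambda=2$.
For generic $\nu$, the part of each $\cM_A$ over $(-2,2)$ is cut out
transversely, also along $\partial\Gamma$. Its dimension is
\[
1+\bigl(n+1+\mu(A)\bigr)-(n+1)=1+\mu(A).
\]
In particular $\cM_A=\emptyset$ whenever $\mu(A)\le-2$ and $\Omega(A)<0$.

\medskip\noindent\emph{Step 3. A solution through $\partial\Gamma$.}
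By Lelong's inequality, a non-constant $J_0$-holomorphic sphere meeting
$\Gamma$ has area at least $\pi(r-\rho)^2>a$. By Gromov compactness we may take
$J$ so close to $J_0$ that no non-constant sphere of area at most $a$,
holomorphic for a translate of $J$, meets $\Gamma$.

We claim that $\cM_0$ is compact. A sequence in $\cM_0$ has a subsequence which
converges to a solution of \eqref{eq:CR}, in some class $A$, together with
$J$-holomorphic sphere and disk bubbles of total class $-A$ and total area at
most $a$ \cite{Gr,Fr}. No bubble forms at $z=0$, by the previous paragraph. So
the limit solution lies in $\cM_A$. If there were a bubble, Lemma \ref{l:J}
would give $\mu(A)\le-2$ and $\Omega(A)<0$, which is impossible. This proves the
claim.

The compact $1$-manifold $\cM_0$ has an even number of boundary points, and $m$
is odd. Hence some element of $\cM_0$ has $u(0)\in\partial\Gamma$. Now let
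$J\to J_0$ and $\nu\to0$, and discard the bubbles. Again none forms at $0$.
Since $J_0$ is translation invariant, we obtain $\lambda$ and a smooth
$J_0$-holomorphic map $u:\D\to\tM$ with
\[
u(0)\in\partial\Gamma,\qquad
u(z)\in W_{b_\lambda(z)}\ \text{ for }z\in\partial\D,\qquad
\int_\D u^*\Omega\le a .
\]

\medskip\noindent\emph{Step 4. Cutting off the moving boundary.}
Let $l(s)$ be the length of the image of the arc $\{z\in\D:|z-z_+|=s\}$. By the
Cauchy--Schwarz inequality, $\int l(s)^2\,ds/(\pi s)\le a$. So, by
\eqref{eq:kappa}, every interval $[s_1,s_2]\subset(0,1)$ with
$s_2/s_1\ge1/(9\sqrt\kappa)$ contains a radius with $l(s)<d_0$. The same holds
for $z_-$.

If $|z_+-z_-|\ge\sqrt\kappa$, remove from $\D$ the two disks about $z_\pm$ with
such radii in $[3\kappa,\sqrt\kappa/3]$. Otherwise remove one disk about $z_+$
with such a radius in $[2\sqrt\kappa,1/2]$. The remaining surface $\Sigma$ is
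connected and contains $0$. The map $u$ sends $\Sigma\cap\partial\D$ to
$W_0\cup W_\ell$. It sends the cuts to paths of length less than $d_0$ starting
on $W_0\cup W_\ell$. Hence $u(\partial\Sigma)$ misses $Z$, and Lemma
\ref{l:lelong} gives $\int u^*\Omega>a$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{t:B}}

Put $c=\pi r^2/2$ in case (a) and $c=\pi r^2/4$ in case (b). We choose $r$ so
that $c>\Ar(V)$ and so that the balls $B_x$ in the definition of $\delta'$,
respectively $\delta''$, exist with a radius $r_1>r$. After a slight shrinking,
each $B_x$ meets only the two Lagrangians among $N,L_1,\dots,L_k$ that pass
through $x$, one in its real part and the other in its imaginary part. Write
$B_x(\rho)$ for the concentric open ball of radius $\rho$. Fix
$a\in(\Ar(V),c)$. In case (b), take $a$ smaller than every exponent $\lambda$
counted by the $b_i$.

Let $J_{M,t}$, $t\in[0,1]$, be standard on the balls and regular for all the
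pairs $(N,L_i)$. This is possible since no non-constant strip lies in a ball.
Put $J^0_t=i\oplus J_{M,t}$. Apply Lemma \ref{l:strip} with $Q=M$ and a number
$R\ge r$, to be fixed in Step 3. Put $\tN=i\R\times N$. Let $C$ and $C'$ be the
free $\Lambda_0$-modules generated by
\[
\tN\cap W_0\cong\coprod_iN\cap L_i\qquad\text{and}\qquad
\tN\cap W_\ell\cong N\cap L .
\]

\medskip\noindent\emph{Step 1. Continuation maps.}
We use small generic perturbations $J_t$ of $J^0_t$. By \eqref{eq:tame}, all
sphere bubbles, and all disk bubbles on $\tN$ or on a translate $W_\tau$ with
$\tau\in[0,\ell]$, have $\mu\ge2$. So none occurs in the moduli spaces of
dimension at most one used below. Let $d:C\to C$ count the strips $u$ of index
one between $\tN$ and $W_0$, with weight $T^{\Omega(u)}$.

Next consider strips with one side on $\tN$ and the other on the moving
Lagrangian $W_{\beta(s)}$, where $\beta:\R\to[0,\ell]$ is constant near each of
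$\pm\infty$. The quantity
\[
I(u)=\int u^*\Omega-\int(y\circ u)\,d\beta,
\]
with the second integral taken along the moving side in its boundary
orientation, is a homotopy invariant and is additive under gluing. It differs
from the area by at most $\eta$ times the variation of $\beta$. Counting rigid
strips with weight $T^{I+a/2}$, for $\beta$ monotone from $0$ to $\ell$ and
from $\ell$ to $0$, defines $\Phi:C\to C'$ and $\Psi:C'\to C$. Deform the
concatenation of these two functions to $0$, through functions of variation at
most $2\ell$. Counting with weight $T^{I+a}$ defines $H:C\to C$. Since
$2\eta\ell<a$, all exponents are positive, even after adding small
inhomogeneous terms for transversality. The ends of the one-dimensional
parametrized moduli spaces give the usual relation (compare \cite{Che} and
\cite[\S5.3]{FOOO})
\begin{equation}\label{eq:homotopy}
\Psi\Phi=T^a\,\id+dH+Hd .
\end{equation}
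We will not need $d^2=0$.

Put $d'=0$ in case (a). In case (b), let $d'$ be the direct sum of the Floer
differentials of the pairs $(N,L_i)$. We show next that, for $J_t$ close to
$J_t^0$,
\begin{equation}\label{eq:d}
\text{all exponents of $T$ occurring in $d-d'$ exceed $a$.}
\end{equation}

\medskip\noindent\emph{Step 2. Proof of \eqref{eq:d} in case (a).}
The generator $(iy_i,x)$ is the centre of a ball of radius $r$ in
$\C\times B_x$. In suitable unitary coordinates, $W_0$ and $\tN$ are the real
and imaginary parts of this ball. These balls are disjoint. By reflection and
Lelong's inequality \cite{BaC}, a non-constant $J^0_t$-strip has area at least
$\pi r^2/4$ for each of its two ends. Likewise, a non-constant disk or sphere
through a generator has area at least $\pi r^2/2$. Since $a<\pi r^2/2$, Gromov
compactness excludes $J_t$-strips of index one and area at most $a$.

\medskip\noindent\emph{Step 3. Proof of \eqref{eq:d} in case (b).}
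We claim that every $J^0_t$-strip $u=(f,v)$ between $\tN$ and $W_0$ of area at
most $a$ has constant $\C$-component $f$. Granting this, these strips are the
strips of the pairs $(N,L_i)$. They are regular in $\tM$, because the linearized
operator in the factor $\C$ is invertible. A sequence of $J_t$-strips of index
one and area at most $a$ can then neither break nor bubble as $J_t\to J^0_t$.
So \eqref{eq:d} follows from the implicit function theorem.

By Lemma \ref{l:strip}(iii) and the open mapping theorem, $\re f\ge0$. Since
$\re f=0$ on the $\tN$-side of the strip, the Cauchy--Riemann equations show
that $\im f$ is monotone along that side. If both ends of $u$ lie on the same
sheet $\{y=y_i\}\times L_i$, then $f$ is constant on that side, and hence
constant.

Suppose that the ends lie on different sheets. Measure lengths in $M$ with a
continuous metric which is Euclidean on the balls and bounded above by all the
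metrics $\omega(\cdot,J_{M,t}\cdot)$. Choose $\epsilon>0$ smaller than $r_1-r$
and than the distances between the disjoint compact sets
$L_i\setminus\bigcup_xB_x(r)$, and with $\pi r^2/4-r\epsilon>a$. This choice
does not depend on $W$, so we may assume $R>a/\epsilon$. By the coarea formula,
$\re f$ has a regular value $s\in(0,R)$, also regular on the boundary, such that
$v$ has total length less than $\epsilon$ on $\{\re f=s\}$.

For almost every $\rho\in(0,r)$ the set
\[
\Sigma=\Bigl\{\re f\le s,\ v\notin\bigcup_xB_x(\rho)\Bigr\}
\]
is a surface with corners. It contains the $\tN$-side and both ends of the
strip. The boundary component of $\Sigma$ containing the $\tN$-side returns from
one end to the other along intervals of the $W_0$-side and arcs in the interior
of the strip. Each interval is mapped to a single sheet, and the first and last
sheets differ. So $v$ maps one of the interior arcs to a path $\gamma$ from some
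$L_i$ to some $L_j$, with $i\ne j$.

The path $\gamma$ avoids the balls $B_x(\rho)$, and the part of it not on their
boundaries has length less than $\epsilon$. By the choice of $\epsilon$, it must
meet some $B_x(r)$, and it cannot leave $B_x$. So it joins the real part of
$B_x$ to the imaginary part while avoiding $B_x(\rho)$, and has length at least
$\pi\rho/2$. Therefore $v$ has length at least $\pi\rho/2-\epsilon$ over
$\bigcup_x\partial B_x(\rho)$. Integrating in $\rho$ gives
$\Omega(u)\ge\pi r^2/4-r\epsilon>a$. This proves the claim.

\medskip\noindent\emph{Step 4. Conclusion.}
In case (a) put $C_1=C$. In case (b), the complex $CF(N,L_i;\Lambda_0)$ is a
direct sum of $\dim_\Lambda HF(N,L_i)$ complexes of rank one and of rank two
complexes $\xi\mapsto T^\lambda\xi'$ \cite{UZ}. Let $C_1\subset C$ be the sum of
all these summands except those with $\lambda\le a$. In both cases the rank of
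$C_1$ is the right-hand side of the desired inequality. Let $\iota$ and
$\mathrm{pr}$ be the inclusion of $C_1$ and the projection onto it. By
\eqref{eq:d}, both $d\circ\iota$ and $\mathrm{pr}\circ d$ are divisible by
$T^{a'}$ for some $a'>a$. By \eqref{eq:homotopy},
\[
\mathrm{pr}\circ\Psi\circ\Phi\circ\iota\equiv T^a\,\id\pmod{T^{a'}} .
\]
So $\Phi\circ\iota$ is injective, and
$\#(N\cap L)=\operatorname{rank}C'\ge\operatorname{rank}C_1$. \qed

\section{Examples}\label{s:ex}

\subsection{Graphs over a torus}

We prove Theorem \ref{t:C}(a) and (b). For $n=1$, an example like (a) is in
\cite[\S5.2]{BCS}.

Let $T^n=(\R/2\pi\Z)^n$, let $L\subset T^*T^n$ be the zero section, and let $B$
be the unit ball in the coordinates $(q,p)$. Choose $f=f(q_1)$ with
$f'(q_1)>\sqrt{1-q_1^2}$ on $[-1,1]$ and $\max f-\min f<\pi/2+\varepsilon$. The
graph $L'$ of $df$ misses $B$, so $\delta(L;L')\ge\pi$. A function $G(x,q)$
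which equals $0$ for $x\ll0$ and $f$ for $x\gg0$ defines an exact cobordism
\[
V_G=\{(-x-i\partial_xG,\ q,\ \partial_qG)\}:L\cobto L' .
\]
Let $\chi$ be as in \S\ref{s:proof}. For $G=\chi(x)f$ the shadow is
$\max f-\min f$. This proves (a).

For (b), take a large integer $j$ and
\[
G=\chi(x-1)f(q_1)+\bigl(\chi(x)-\chi(x-2)\bigr)\,j^{-1}\sin(j^2q_1).
\]
The parts of $V_G$ with $x\in[0,1]$ and $x\in[2,3]$ each project to a set of
area $2/j$. For $x\in[1,2]$ we have $p_1=\chi(x-1)f'(q_1)+j\cos(j^2q_1)$. So a
point of $V_G$ over $B$ has $q_1$ in the set
\[
E=\{|\cos(j^2q_1)|\le(1+\|f'\|_\infty)/j\},
\]
which has measure $O(1/j)$. These points project to a set of area at most
$|f(E)|\le\|f'\|_\infty|E|$. The total area is $O(1/j)$. \qed

\begin{rem}
Let $n\ge2$, and blow up $T^*T^n$ at a distant point, with a line in the
exceptional divisor of small area $\epsilon$. The cobordism in (a) becomes
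monotone, with $A_L=\epsilon$. Inequality \eqref{eq:mon} gives only the bound
$\epsilon$, while Theorem \ref{t:A} gives $\pi/2$.
\end{rem}

\subsection{A ladder of matching cycles}

We prove Theorem \ref{t:C}(c). We sweep a sphere across a large ball in many
identical steps, such that distant steps are disjoint in $M$. We then wind the
resulting cobordism many times around one circle in the plane.

It suffices to treat $\mu_0=2-n$ for every $n\ge1$. The other cases follow by
multiplying with the zero section of $T^*T^d$, which contains the real parts of
arbitrarily large balls.

\medskip\noindent\emph{The ladder.}
Fix a large integer $k$. Let $M$ be the completed total space of the exact
Lefschetz fibration over $\C$ with fibre $T^*S^{n-1}$ and critical values
$j\pm i$, $0\le j\le k$, all of whose vanishing cycles are the zero section
\cite[\S16]{Se}. For $n=1$ this is a branched double cover. We build it by
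gluing identical copies of the standard $O(n)$-invariant local model to the
trivial fibration over $\{|x|\le k+1,\ |y|\le\frac12\}$. Translation by $1$ then
lifts symplectically over $[-\frac12,k-\frac12]\times[-2,2]$.

We use the standard properties of matching cycles (\cite[\S16]{Se}, see also
\cite[\S5.2]{BCS}). An embedded arc joining two critical values lifts to a
Lagrangian sphere, and an isotopy of arcs lifts to a Hamiltonian isotopy. Two
arcs leaving a common endpoint in different directions give spheres meeting
transversely at the critical point. The two Lagrangian surgeries there are the
spheres over the two roundings of the corner.

Let $L_j$, $K_j$ and $K_j'$ be the spheres over the segments $[j-i,j+i]$,
$[j+i,j+1+i]$ and $[j-i,j+1-i]$. Pushing the first segment across the rectangle
$[j,j+1]\times[-1,1]$ is a Hamiltonian isotopy from $L_j$ to the surgery of
$K_j$, $L_{j+1}$ and $K_j'$, with $L_{j+1}$ as the middle term. Its suspension,
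followed by the trace of the surgery \cite{BC}, is a cobordism $V_j$ with four
ends in the cyclic order $L_j,K_j,L_{j+1},K_j'$. Its projection to $M$ lies over
a small neighbourhood of the rectangle. We take all $V_j$, $0\le j<k$, to be
translates of one model independent of $k$.

Let $V'$ be the abstract union of the $V_j$ along the ends $L_1,\dots,L_{k-1}$.
The trace $V_j$ is homotopy equivalent to $K_j\vee L_{j+1}\vee K_j'$. So the
reduced homology of $V'$, like that of $M$, is freely generated by $L_k$ and the
$K_j,K_j'$. Thus $H_*(V')\to H_*(M)$ is an isomorphism.

\medskip\noindent\emph{Winding.}
Place the non-cylindrical part of $V_0$ over a disk $\Delta\subset\C$ of fixed
size, centred at a large real number $c$. Lead the ends $L_0$ and $L_1$ out along
the circle $|z|=c$, and the ends $K_0$ and $K_0'$ out along the real axis. The
cyclic order permits this. Say that $K_0'$ points towards the origin, and
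continue its ray straight through the origin. Let $\vartheta$ be the rotation
through $2\pi/5$ in the direction in which $L_1$ leaves $\Delta$. Place $V_j$ in
the same way, rotated by $\vartheta^j$, and join consecutive pieces along the
circle. Turn the free ends $L_0$ and $L_k$ radially outwards. This is a
Lagrangian immersion of $V'$.

The pieces $V_j$ and $V_{j'}$ are disjoint in $M$ when $|j-j'|\ge2$. Apart from
their common end, the projections of $V_j$ and $V_{j+1}$ meet only at the origin,
where the rays of $K_j'$ and $K'_{j+1}$ cross. So there is one transverse double
point $\{0\}\times(K_j'\cap K'_{j+1})$ for each $0\le j\le k-2$, and there are
no others. Remove the double points by Lagrangian surgery \cite{Po}, using copies
of one small handle. Outside the disk $|z|\le2c$, separate the ends that share a
ray, bend $L_0$ to the right, and bend the other ends to the left.

We obtain a connected embedded cobordism $V$ with positive end $L=L_0$, with
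negative ends $L_k$, $K_j$, $K_j'$, and with $\Sh(V)\le4\pi c^2$. The product
$\{|x|\le k-1,\ |y|\le\frac12\}\times T^*S^{n-1}\subset M$ misses the negative
ends, and meets $L$ in $\{x=0\}\times S^{n-1}$. Hence $\delta(L;S)\ge2k-2$.
Since $c$ does not depend on $k$, we have
$\Sh(V)<\min\{\varepsilon,\frac12\}\,\delta(L;S)$ for large $k$.

\medskip\noindent\emph{Areas and indices.}
For $0\le j\le k-2$, consider the loop in $V$ which starts at the $j$-th handle,
runs along $K_j'$, $L_{j+1}$ and $K'_{j+1}$, and closes up through the handle.
We keep its $M$-component near the critical point common to these three spheres.
It bounds a disk $D_j$ whose $M$-component stays near that point. The $D_j$ are
rotated translates of one another, so they have the same area $\alpha$ and the
same Maslov index $\mu_0$. The loop surrounds a sector of the disk $|z|\le c$.
With a suitable orientation, $\alpha=\pi c^2/5+O(c)$, which is positive for
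large $c$.

Let $A\in\pi_2(\tM,V)$. After subtracting an integer combination of the $D_j$,
its boundary is homologous in $V$ to a cycle avoiding the handles. The difference
then defines a class in $H_2(\tM,V')=0$, so it has zero area and zero Maslov
index. Hence the image of $(\Omega,\mu)$ is generated by $(\alpha,\mu_0)$.

It remains to find $\mu_0$. By Theorem \ref{t:A}, $V$ is not semipositive. Since
$M$ is exact, a positive multiple of $\mu_0$ lies in $[2-n,1]$, and so $\mu_0$
itself does. This applies to both types of surgery handle. In $\C^{n+1}$ these
are $\gamma\cdot S^n$ and $\bar\gamma\cdot S^n$, where the curve $\gamma$ rounds
the corner of the first quadrant. Along them the phase $\arg(\gamma'\gamma^n)$
and its negative change by $\pm(n-1)\pi/2$. So the two resulting values of
$\mu_0$ differ by $n-1$. They are therefore $2-n$ and $1$, and we use the handle
that gives $2-n$.

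Finally, the case $\mu_0=0$ arises from $n=2$. There $V'$ is simply connected, so
$\pi_1(V)$ is generated by the loops $\partial D_j$. These have even Maslov index.
Hence $V$ is orientable, and so are its products with tori. \qed

\end{document}
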